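\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sij}{S_{i\to j}}
\newcommand{\sumfwd}{\sum_{1\le i<j\le n}}
\newcommand{\Rplus}{\mathbb{R}_{\ge 0}}

\title{A Telescoping Proof of the Storage--Repair-Bandwidth Tradeoff for
$(n,k,d=k)$ Exact-Repair Regenerating Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tian recently proved that layered codes attain the optimal
storage--repair-bandwidth tradeoff among all exact-repair regenerating codes
with $k=d=n-1$. We give a shorter proof. Each helper is assigned the least cost
of its outgoing messages when it may also broadcast information at a price of
$t$ per bit. A single lemma shows that raising the price from $t-1$ to $t$
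raises the total cost by at least $tM-(t-1)A$, where $M$ is the file entropy and
$A$ is the total storage. The converse is the sum of these inequalities over
$t=1,\ldots,r$. No conditional copies have to be constructed, and there is no
induction over posterior file distributions.
\end{abstract}

\section{Introduction}\label{sec:intro}
An $(n,k,d)$ regenerating code spreads a file over $n$ nodes so that any $k$ of
them suffice to read it and any $d$ of them can rebuild a lost node. Storing
more at each node allows less to be transmitted during a repair. When the
rebuilt node need only be as useful as the lost one, the optimal tradeoff is the
cut-set bound of Dimakis et al.~\cite{dimakis}. When it must be identical to the
lost one, that bound already fails to be tight for $(4,3,3)$
codes~\cite{tian4}.

Exact-repair regions with $k=d=n-1$ were first found one value of $n$ at a time,
by computer. The cases $n=4$ and $n=5$ are in~\cite{tian4,tian5}, most of $n=6$
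is in~\cite{chen}, and~\cite{tian67} completes $n=6$ and $n=7$. Every one of
these regions coincides with that of the layered codes of Tian et
al.~\cite{layered}.

For general $n$, the matching converse for linear codes is due to Prakash and
Krishnan~\cite{prakash}, with another proof by Duursma~\cite{duursma}. Partial
converses without linearity appear in~\cite{mohajer,sasidharan}. The full
converse was obtained by Tian~\cite{tian}, whose proof is the only one we know.
It has three parts. The first is a conditional form of Duursma's ordered repair
bound. The second resamples, for each node, the contents of all later nodes, and
establishes three estimates for the resulting copies. The third is an induction
over all file distributions, in which the hypothesis is applied to each
posterior distribution given the copies.

We derive the same theorem from one lemma about one fixed code. The lemma
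concerns a cost function $C(t)$, a sum of $n$ terms each of which involves a
single node. By definition $C(t)$ lies between zero and the total entropy of the
messages sent from earlier to later nodes. The lemma bounds the increment
$C(t)-C(t-1)$ from below, and the theorem follows by adding increments. The
complete converse is in Sections~\ref{subsec:cost}--\ref{subsec:sum}.

The cost of a node has the form of a weighted sum rate in the Gray--Wyner
network~\cite{graywyner}. Optimizing over an auxiliary variable in this way is a
standard device; see, e.g.,~\cite{beigi}. The two entropy estimates inside our
lemma are also known. One is the textbook bound for parallel
channels~\cite{cover}, and the other is Duursma's chain-rule
argument~\cite{duursma}. Both occur in~\cite{tian}. What is new is their
application to $C(t)$, which makes the rest of that proof unnecessary.
Section~\ref{subsec:compare} gives a closer comparison.

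\section{Notation and Achievability}\label{sec:model}
\subsection{Problem Definition and Notation}
We use the model of~\cite{tian}, with $n\ge2$ and $k=d=n-1$. The file is a
finite random variable $F$ of entropy $M$. The content $W_i$ of node $i$ is a
function of $F$, and any $n-1$ of the contents determine $F$. In particular,
$W=(W_1,\ldots,W_n)$ has entropy $M$. For $i\ne j$, the repair message $\sij$ is
a function of $W_i$, and $W_j$ is a function of $(\sij)_{i\ne j}$. None of these
functions is assumed linear. The code has storage $\alpha$ and per-helper
bandwidth $\beta$ if $H(W_i)\le\alpha$ and $H(\sij)\le\beta$ for all $i\ne j$.
Then
\begin{equation}\label{eq:totals}
 A:=\sum_{i=1}^n H(W_i)\le n\alpha,\qquad
 B^{\mathrm u}:=\sumfwd H(\sij)\le\binom n2\beta .
\end{equation}
We denote by $\mathcal R_n$ the closure of the set of pairs
$(\bar\alpha,\bar\beta)=(\alpha/M,\beta/M)$ attained by codes with a uniform
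file and $M>0$.

\subsection{The Layered-Code Inner Bound}\label{subsec:layered}
We recall the construction of~\cite{layered}. Given $2\le\ell\le n$, place an
independent uniform even-weight binary word of length $\ell$ on every set of
$\ell$ nodes, one bit to a node. The loss of a node erases at most one bit of
each word, so the file survives. For the repair of node $j$, node $i$ forwards
its bits of the words that it shares with $j$. This code has
$M=(\ell-1)\binom n\ell$, $\alpha=\binom{n-1}{\ell-1}$ and
$\beta=\binom{n-2}{\ell-2}$, which gives the point
\[
 P_\ell=(\bar\alpha_\ell,\bar\beta_\ell)
 =\left(\frac{\ell}{n(\ell-1)},\ \frac{\ell}{n(n-1)}\right).
\]
Running codes side by side on independent files and relaxing the budgets shows
that
\begin{equation}\label{eq:inner}
 \mathcal L_n:=\operatorname{conv}\{P_2,\ldots,P_n\}+\Rplus^2
 \ \subseteq\ \mathcal R_n .
\end{equation}

A pair $(\bar\alpha,\bar\beta)$ lies in $\mathcal L_n$ as soon as
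\begin{equation}\label{eq:region}
 (n-1)\bar\alpha\ge1,\qquad
 n\binom r2\bar\alpha+\binom n2\bar\beta\ge\binom{r+1}2
 \quad(1\le r\le n-1).
\end{equation}
To see this, note that $\bar\alpha_2>\cdots>\bar\alpha_n=1/(n-1)$, so that
$\bar\alpha\ge\bar\alpha_n$. If $\bar\alpha\ge\bar\alpha_2$, the case $r=1$
gives $\bar\beta\ge\bar\beta_2$, and the pair dominates $P_2$. Otherwise
$\bar\alpha_{r+1}\le\bar\alpha\le\bar\alpha_r$ for some $2\le r\le n-1$. At
$P_\ell$ the left side of the $r$-th inequality is
$\binom r2\frac{\ell}{\ell-1}+\frac\ell2$, which equals $\binom{r+1}2$ for
$\ell=r$ and for $\ell=r+1$. The pair is therefore on or above the segment from
$P_r$ to $P_{r+1}$.

\section{Main Theorem}\label{sec:main}
\begin{theorem}[Tian~\cite{tian}]\label{thm:main}
Let $n\ge2$. The parameters of any $(n,n-1,n-1)$ exact-repair code obey
$M\le(n-1)\alpha$ and
\begin{equation}\label{eq:main}
 \binom{r+1}2M\ \le\ n\binom r2\alpha+\binom n2\beta,
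 \qquad 1\le r\le n-1 .
\end{equation}
Hence $\mathcal R_n=\mathcal L_n$.
\end{theorem}

\paragraph{Remark (more than $k+1$ nodes).}
As observed in~\cite{tian}, the theorem settles every $(n,k,k)$ system with
$1\le k<n$. Any $k+1$ nodes of such a system, repairing one another, form a
$(k+1,k,k)$ code, so the region is contained in $\mathcal L_{k+1}$. In the other
direction, Elyasi and Mohajer~\cite{elyasi} construct $(n,k,k)$ exact-repair
codes at the points
$\bigl(\frac{m+1}{m(k+1)},\frac{m+1}{k(k+1)}\bigr)$ for $1\le m\le k$, and these
are the corners of $\mathcal L_{k+1}$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
The code and the distribution of the file, which need not be uniform, stay fixed
throughout.

\subsection{The Cost of a Helper}\label{subsec:cost}
For $t\ge0$ and a finite random variable $X$ jointly distributed with $W_i$, put
\[
 c_i(t,X)=t\,I(W_i;X)+\sum_{j>i}H(\sij\mid X),
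 \qquad
 C(t)=\sum_{i=1}^n\ \inf_X\, c_i(t,X).
\]
One may think of node $i$ as broadcasting $X$ to the later nodes at price $t$
per bit, and sending the remainder of each message at price $1$ per bit. Since
the messages are functions of $W_i$, the cost $c_i(t,X)$ depends only on the
joint law of $(W_i,X)$. Costs are nonnegative and $X$ may be constant, so
\begin{equation}\label{eq:range}
 0\le C(t)\le B^{\mathrm u}.
\end{equation}

\subsection{Raising the Price}\label{subsec:price}
\begin{lemma}\label{lem:step}
For every $t\ge1$, we have $C(t)-C(t-1)\ge tM-(t-1)A$.
\end{lemma}
\begin{proof}
Choose any candidate $Z_i$ for the infimum at each node $i$. Only the laws of
the pairs $(W_i,Z_i)$ matter, so we may take $Z=(Z_1,\ldots,Z_n)$ to be the
output of parallel channels, $p(z\mid w)=\prod_i p(z_i\mid w_i)$. Let
$h=H(W\mid Z)$. From $H(Z\mid W)=\sum_iH(Z_i\mid W_i)$ and
$H(Z)\le\sum_iH(Z_i)$ we get
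\begin{equation}\label{eq:parallel}
 \sum_i I(W_i;Z_i)\ \ge\ I(W;Z)=M-h .
\end{equation}

At the lower price $t-1$ we use the candidates $V_i=(Z,W_{i+1},\ldots,W_n)$. The
chain rule gives $\sum_iH(W_i\mid V_i)=h$, and so $\sum_iI(W_i;V_i)=A-h$. For
each $j$, with $U=(\sij)_{i<j}$,
\begin{equation}\label{eq:column}
\begin{aligned}
 \sum_{i<j}H(\sij\mid Z_i)\ \ge\ H(U\mid V_j)
 &=H(W_j\mid V_j)+H(U\mid W_j,V_j)\\
 &\ge H(W_j\mid V_j)+\sum_{i<j}H(\sij\mid V_i).
\end{aligned}
\end{equation}
The first step holds because $V_j$ contains every $Z_i$. The second holds
because $(U,V_j)$ determines all messages to node $j$, and with them $W_j$. The
third is the chain rule in the order $i=j-1,\ldots,1$, since $V_i$ determines
$W_j$, $V_j$ and every $S_{a\to j}$ with $i<a<j$.

Adding $t$ times~\eqref{eq:parallel} to the sum of~\eqref{eq:column} over $j$
yields
\begin{align*}
 \sum_i c_i(t,Z_i)\ &\ge\ t(M-h)+h+\sumfwd H(\sij\mid V_i)\\
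 &=\ tM-(t-1)A+\sum_i c_i(t-1,V_i)
 \ \ge\ tM-(t-1)A+C(t-1).
\end{align*}
Now take the infimum over each $Z_i$.
\end{proof}

\subsection{Proof by Summation}\label{subsec:sum}
Sum Lemma~\ref{lem:step} over $t=1,\ldots,r$ and apply~\eqref{eq:range}:
\begin{equation}\label{eq:sum}
 B^{\mathrm u}\ \ge\ C(r)-C(0)\ \ge\ \sum_{t=1}^r\bigl(tM-(t-1)A\bigr)
 =\binom{r+1}2M-\binom r2A .
\end{equation}
By~\eqref{eq:totals}, this implies~\eqref{eq:main}. Also
$M=H(W_1,\ldots,W_{n-1})\le(n-1)\alpha$. The closed
conditions~\eqref{eq:region} thus hold on $\mathcal R_n$, so
$\mathcal R_n\subseteq\mathcal L_n$, and~\eqref{eq:inner} gives equality. \qed

\subsection{Relation to Earlier Proofs}\label{subsec:compare}
This subsection is commentary and is not needed for the proof.

Inequality~\eqref{eq:column} is Duursma's ordered repair
argument~\cite{duursma}, in essentially the conditional form of
\cite[Lemma~1]{tian}. Duursma iterates it by adjoining virtual nodes, which he
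constructs for linear codes from intersections of subspaces. Tian replaces those
nodes by conditional copies in the sense of Zhang and Yeung~\cite{zhang}, and
controls the copies by the computation in~\eqref{eq:parallel}. In both proofs
the auxiliary variables of one round must be carried into the next. Here the
infimum discards everything about $V_i$ except its joint law with $W_i$, and
this takes the place of copying. Unwinding the $r$ infima would produce nested
resampled variables like those behind Tian's induction, but they never have to
be built or estimated. Each of the $r$ terms in~\eqref{eq:sum} is bounded
separately, for the original code.

The cost function also explains the binomial coefficients. Take a single
even-weight word on $\ell$ nodes. Node $i$ holds one bit and sends it to
$\ell-i$ later nodes, so its least cost is $\min(t,\ell-i)$. For an integer
$1\le t\le\ell$, the increment $C(t)-C(t-1)$ counts the bits with at least $t$
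later recipients. There are $\ell-t=tM-(t-1)A$ of them, so
Lemma~\ref{lem:step} is an equality.

This count is modeled on a familiar greedy-coloring proof of Tur\'an's
theorem~\cite{turan}. Order the vertices of a graph that has $A$ vertices and
independence number $D$. Those with fewer than $t$ later neighbors can be
colored with $t$ colors, so at least $A-tD$ vertices have $t$ or more later
neighbors. Summing over $t$ bounds the number of edges from below. With
$D=A-M$, the quantity $A-tD$ is the right side of Lemma~\ref{lem:step}.

\section{Conclusion}\label{sec:conc}
The optimality of layered codes for $k=d=n-1$, and with it that of determinant
codes for $k=d$, reduces to one inequality between the costs of the helpers at
two consecutive prices. The argument still introduces auxiliary random
variables. It therefore leaves open the question raised in~\cite{tian} of
whether Shannon-type inequalities on the code variables suffice for every $n$.

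\section*{AI Assistance Disclosure}
The proof and the text of this note were produced by an AI model (Claude),
starting from~\cite{tian}. They have not been checked by a human reader or a
proof assistant.

\end{document}
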